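# A short proof of the monotone 3-approximation for rich ad auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Bhawalkar, Mehta, Mohan and Psomas showed that a lottery between a greedy rule and the most valuable ad is monotone, and that it gives a tight 3-approximation to the optimal fractional welfare in rich ad auctions. We give a short, self-contained proof of the full theorem, for the same mechanism. The welfare bound follows by summing one inequality that holds for every ad. Monotonicity follows from a closed formula for the space each advertiser receives.

## 1. The theorem

### Model

A page has size $W$. Advertiser $i$ has a private value per click and a private finite set $A_i$ of ads, and these sets are disjoint. Each ad $a$ has a public size $w_a\in(0,W]$ and a public click probability $\alpha_a$. Advertiser $i$ reports a bid $b_i\ge0$ and a subset $S_i\subseteq A_i$.

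The auction shows at most one reported ad per advertiser, with total size at most $W$. An advertiser's utility is her value per click times her expected clicks, minus her payment.

The *value* of $a\in S_i$ is $v_a=b_i\alpha_a$, and its *density* is $v_a/w_a$. The *welfare* is the total value of the ads shown. The benchmark is the fractional optimum

$$
\mathrm{OPT}=\max\Big\{\sum_a v_ay_a \;:\; y\ge0,\quad \sum_{a\in S_i}y_a\le1\ \text{ for all } i,\quad \sum_a w_ay_a\le W\Big\},
$$

which is at least the integral optimum.

A rule is *monotone* if, with the other reports fixed, the expected clicks of $i$ never decrease when she raises $b_i$ or enlarges $S_i$.

### The mechanism of [1]

There are two rules. Each divides the page into spaces $s_i$. It then shows, for each $i$, her reported ad of highest click probability among those of size at most $s_i$, if there is one. Ties are broken by a fixed order on the ads, and a maximum over an empty set is $0$.

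* **Max** gives the whole page to the owner of the most valuable ad.
* **Greedy** starts with all $s_i=0$ and scans the ads in order of decreasing density. At an ad $a\in S_i$, it enlarges $s_i$ to $w_a$ as far as the page allows:
$$
s_i\leftarrow\max\Big\{s_i,\ \min\Big\{w_a,\ W-\sum_{k\ne i}s_k\Big\}\Big\}.\tag{1}
$$
It stops when the page is *full*, meaning $\sum_k s_k=W$, or when the ads run out.

Greedy is the algorithm $ALG_I$ of [1]. The description there also deletes ads that are no larger than their owner's current space, but step (1) does nothing on such ads.

**Theorem** ([1, Theorem 3], with its payment rule). *Run Greedy with probability $2/3$ and Max with probability $1/3$.*

* *(a) The expected welfare is at least $\mathrm{OPT}/3$.*
* *(b) Greedy and Max are monotone, and hence so is the lottery.*
* *(c) The factor $3$ is tight.*
* *(d) There are payments, computable in polynomial time, that make the mechanism truthful and individually rational for each outcome of the coin.*

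### Previous work and what is new

The mechanism and the theorem are due to [1], whose proof is the only one I know. Later work treats related but different models: agents with additive values and no payments [3], and single-parameter position auctions with a capacity constraint [2]. If one wants only truthfulness and compares with the integral optimum, the approximation scheme of Dobzinski and Nisan [5] applies to integer sizes. It does not give the theorem, because no deterministic rule with ratio below $2$ is monotone [1, Theorem 1].

The contribution of this paper is a new proof of (a), (b) and (c).

* **Welfare.** The proof in [1] compares Greedy with a particular optimal fractional solution. It needs the Sinha–Zoltners description of that solution [8], two further structural lemmas, an observation on dominated ads, three claims about different classes of advertisers, and a final case split. Inequality (2) below and a two-line estimate replace all of this. We use nothing about the optimal solution except that it is feasible.
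* **Monotonicity.** The proof in [1] compares two runs of Greedy, with one argument for raising a bid and a three-case argument for deleting an ad. We analyse a single run and obtain formula (3), from which both kinds of monotonicity can be read off.
* **Tightness.** The example in [1] has six ads and gives ratio $3$ only against the fractional optimum. Ours has four ads and gives ratio $3$ even against the integral optimum.

The tools are classical. Pricing space at the density of the last item goes back to Dantzig [4], and (2) is a dual-fitting inequality of the kind used in [6, Lemma 1]. Looking at the space taken ahead of an item is also standard; see [3] and the price-of-anarchy analysis in [1, Section 5]. Part (d) is Myerson's argument [7] as adapted in [1], and is included for completeness. No cited result is used in the proof.

## 2. Proof

Step (1) never shrinks a space and never takes the total above $W$. If it leaves $s_i<w_a$, then it fills the page. So the following holds throughout the scan.

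> $(\ast)$ Each advertiser's space is at most the size of her largest scanned ad, with equality as long as the page is not full.

### (a) Welfare

Let $g_i$ be the value that Greedy gives to $i$. Let $G=\sum_i g_i$ be the welfare of Greedy, and let $M=\max_a v_a$ be the welfare of Max. We must show that $\mathrm{OPT}\le 2G+M$.

If the page fills, let $c$ be the ad whose step fills it, let $\lambda$ be the density of $c$, and call the ads before $c$ *early*. Otherwise let $\lambda=0$ and call all ads early.

By $(\ast)$, an early ad of $i$ fits in her final space, so its value is at most $g_i$. Every other ad has density at most $\lambda$. Hence

$$
v_a\le g_i+\lambda w_a\qquad\text{for every } i \text{ and every } a\in S_i.\tag{2}
$$

Multiply (2) by $y_a$, for any feasible $y$, and sum over all ads. This gives

$$
\mathrm{OPT}\le G+\lambda W.
$$

It remains to show that $\lambda W\le G+M$, and for this we may assume that the page fills. Let $e_i$ be the size of the largest early ad of $i$. Early ads of $i$ have density at least $\lambda$ and value at most $g_i$, so $\lambda e_i\le g_i$. By $(\ast)$, the space in use just before $c$ is $\sum_i e_i$. The step at $c$ adds at most $w_c$ and fills the page. Therefore

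$$
\lambda W\le\sum_i\lambda e_i+\lambda w_c\le G+v_c\le G+M.\qquad\blacksquare
$$

### (b) Monotonicity

Fix $i$, and call the other advertisers her *rivals*. It suffices to show that her final space $s_i$ does not decrease when she raises $b_i$ or enlarges $S_i$. Every reported ad that fitted before then still fits, so her clicks cannot decrease.

For Max this is immediate: an ad of hers that beats all rival ads still beats them after either change.

For Greedy, define for each $a\in S_i$

$$
D_a=\sum_{k\ne i}\max\{w_d: d\in S_k \text{ precedes } a \text{ in the density order}\},
\qquad
t_a=\min\{w_a,\ W-D_a\}.
$$

We claim that her final space is

$$
s_i=\max\big(\{0\}\cup\{t_a:a\in S_i\}\big).\tag{3}
$$

If $a\in S_i$ is scanned, then by $(\ast)$ the rivals hold exactly $D_a$ at that moment, and step (1) reads $s_i\leftarrow\max\{s_i,t_a\}$. So (3) holds with $a$ restricted to her scanned ads.

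If $a\in S_i$ is not scanned, then the page is full at the end and all scanned ads precede $a$. The rivals finally hold $W-s_i$, which is at most $D_a$ by $(\ast)$. Thus $t_a\le W-D_a\le s_i$, and including $a$ does not change the maximum. This proves (3).

Raising $b_i$ can only shrink the set of rival ads that precede $a$, so no term of (3) decreases. Enlarging $S_i$ adds terms to (3) and leaves the old terms unchanged. $\blacksquare$

### (c) Tightness

Let $0<\varepsilon\le1/3$ and $W=2+\varepsilon$. Take the following ads, realised by bids of $2$ and click probabilities equal to half the values.

| Advertiser | Ads, as (value, size) |
|---|---|
| 1 | $(1,\ \varepsilon)$ and $(1+3\varepsilon,\ 1+2\varepsilon)$ |
| 2 | $(1,\ 1)$ |
| 3 | $(1,\ 1)$ |

The three ads of value $1$ fit together, so even the integral optimum is at least $3$.

Both ads of advertiser 1 have density above $1$, so Greedy scans them first and gives her space $1+2\varepsilon$. No other advertiser's ad fits in the remaining $1-\varepsilon$. Hence $G=M=1+3\varepsilon$. Every lottery between the two rules therefore has ratio at least $3/(1+3\varepsilon)$, which tends to $3$ as $\varepsilon\to0$. $\blacksquare$

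### (d) Payments

Fix the rule chosen by the coin, an advertiser $i$, and the other reports. Let $x(b,S)$ be her expected clicks when she reports $(b,S)$. Charge her

$$
p(b,S)=b\,x(b,S)-\int_0^b x(z,S)\,dz .
$$

If her true value per click is $\theta$, then a report $(b,S)$ with $S\subseteq A_i$ gives her utility

$$
(\theta-b)\,x(b,S)+\int_0^b x(z,S)\,dz\ \le\ \int_0^\theta x(z,S)\,dz\ \le\ \int_0^\theta x(z,A_i)\,dz .
$$

The first inequality uses monotonicity in the bid, and the second uses monotonicity in the set. The right-hand side is her utility from the truthful report, and it is nonnegative. So the mechanism is truthful and individually rational.

Finally, let $m$ be the number of reported ads. Each rule runs in polynomial time and depends on the bids only through an ordering of the ads, by density or by value. As the bid $z>0$ of advertiser $i$ grows, this ordering changes only when one of her ads overtakes a rival ad. That happens at most once per pair, at a bid given by a linear equation. So $x(\cdot,S)$ is constant between at most $m^2$ explicit breakpoints, and one run of the rule per interval computes the integral. $\blacksquare$
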